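\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\U{\mathcal{U}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\ZZP{\mathbb{Z}_{+}}

\begin{document}

\title{A Short Proof of the Jenkyns--Mayberry Formula for Hypergraph NIM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A move in hypergraph $NIM$ picks a hyperedge and takes stones from each of its piles.
Boros, Gurvich, Ho, Makino, and Mursic gave three conditions under which the Sprague-Grundy function of this game is described by the formula of Jenkyns and Mayberry.
We give a short, self-contained proof of their theorem.
It rests on a single property of the height function, which yields the large values when applied to a position and the small values when applied to a translate of it.
We also derive their characterizations of the matroids and graphs for which the formula holds.
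\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The game of $NIM$, solved by Bouton \cite{Bou}, is played with $n$ piles of stones.
Two players take turns removing stones from a single pile, and whoever finds no move loses.

Hypergraph $NIM$ lets a move act on several piles at once.
By a \emph{hypergraph} $\cH$ on $V=\{1,\dots,n\}$ we mean a nonempty family of nonempty sets whose union is $V$.
A position of $NIM_\cH$ is a vector $x\in\ZZP^V$ of pile sizes.
For $H\in\cH$, an \emph{$H$-move} $x\to x'$ takes an arbitrary positive number of stones from each pile in $H$ and leaves the other piles alone.
We call $x'$ an \emph{option} of $x$.

The Sprague-Grundy (SG) function \cite{Spr,Gru} tells who wins an impartial game, and also a sum of such games, but explicit formulas for it are rare.
Jenkyns and Mayberry \cite{JM} found one when $n\geq 3$ and $\cH$ consists of all nonempty proper subsets of $V$.
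Boros, Gurvich, Ho, Makino, and Mursic obtained a formula of the same shape for the $k$-subsets of a $2k$-set \cite{Exact}, and then for a large class of hypergraphs \cite{Matroid}.
Our aim is to simplify the proof of this last result.

We first write down the formula.
Let $\chi(S)$ be the characteristic vector of $S\subseteq V$, and let $e=\chi(V)$.
The \emph{height} $h(x)$ is the length of a longest sequence of moves from $x$. Put
\begin{align*}
m(x)&=\min_{i\in V}x_i, \qquad\qquad y(x)=h(x-m(x)e)+1,\\
v(x)&=\binom{y(x)}{2}+\left(\left(m(x)-\binom{y(x)}{2}-1\right)\bmod y(x)\right).
\end{align*}
A position is \emph{long} if $m(x)\leq\binom{y(x)}{2}$ and \emph{short} otherwise. Its \emph{value} is
\[
\U(x)=\begin{cases} h(x)&\text{if $x$ is long,}\\ v(x)&\text{if $x$ is short.}\end{cases}
\]
The hypergraph is called \emph{JM} if $\U$ is the SG function of $NIM_\cH$.

A \emph{transversal edge} is a hyperedge that meets every hyperedge, and a hypergraph without one is \emph{transversal-free}.
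For $S\subseteq V$ write $\cH_S=\{H\in\cH\mid H\subseteq S\}$.
A \emph{chain} is a sequence of hyperedges $H_0,\dots,H_p$, $p\geq0$, with $H_{k-1}\cap H_k\neq\emptyset$ and $|H_k\setminus H_{k-1}|\leq 1$ for $1\leq k\leq p$.
The conditions of \cite{Matroid}, with their original labels, are the following.
\begin{itemize}
\item[(A1)] $\cH$ is \emph{minimal transversal-free}: it is transversal-free, and every nonempty $\cH_S$ with $S\neq V$ has a transversal edge.
\item[(D1)] Any $H,H'\in\cH$ are joined by a chain $H=H_0,\dots,H_p=H'$ of subsets of $H\cup H'$.
\item[(D2)] If $m(x)>0$, then some $H\in\cH$ satisfies $h(x-\chi(H))=h(x)-1$ and $m(x-\chi(H))=m(x)-1$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2]{Matroid}}]\label{t-main}
Conditions {\rm(A1)}, {\rm(D1)}, and {\rm(D2)} together imply that $\cH$ is JM.
\end{theorem}

We prove this through one intermediate property.
\begin{itemize}
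\item[(L)] Whenever $m(x)\leq z<h(x)$, some option $x'$ of $x$ has height $z$ and satisfies $m(x')=0$ or $y(x')\geq y(x)$.
\end{itemize}
We show that every transversal-free hypergraph with property (L) is JM, and we obtain (L) from one walk along a chain.

The original proof needs three kinds of moves: those to long positions, those to short positions with the same minimum, and those to short positions with a smaller minimum.
Each kind has its own chain construction, and the arithmetic of $v$ is imported from \cite{JM}.
The work closest to ours is the later study of compound games by Boros, Gurvich, Kitrossky, and Makino \cite{Compound}.
They quote Theorem \ref{t-main}, but their Lemmas 3--6 and Section 5 can be specialized to a second proof of it.
They treat the arithmetic directly, their Lemma 3 contains (L), and they obtain the second kind of move by a translation.
They still use three chain constructions: two for their Lemma 3 and one for the third kind of move.

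The idea of walking along a chain comes from \cite{Matroid}.
The alternative in (L), the translation, and the choice of $\mu$ and $\eta$ in Section \ref{s4} all appear in \cite{Compound}.
The new point is that (L) by itself forces \emph{all} the moves to short positions, through the inequality $h\geq m+y-1$.
Short positions therefore need no construction of their own, and the only intermediate condition is (L).
We also merge the two remaining constructions, and we check both defining properties of the SG function in one argument with two cases.

Here is an example of the reduction.
For the cycle $\cH=\{\{1,2\},\{2,3\},\{3,4\},\{1,4\}\}$ we have $h(x)=\min\{x_1+x_3,x_2+x_4\}$.
The position $x=(5,7,8,6)$ has value $13$.
To reach the value $3$, we look for an option with $m=4$ and $y=3$.
This is the same as an option of $x-4e=(1,3,4,2)$ with an empty pile and height $2$.
One is $(1,0,3,2)$, and adding $4e$ back gives the move $x\to(5,4,7,6)$.

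Section \ref{s2} collects the basic facts, and Section \ref{s4} proves Theorem \ref{t-main}; these two sections contain the whole proof.
Section \ref{s3} recalls the necessary conditions.
With their help, Section \ref{s5} derives the results of \cite{Matroid} on matroids, on connected subgraphs, and on graphs.
In Section \ref{s6} we apply (L) to some hypergraphs that violate (D1).

\section{Basic Concepts and Notation}
\label{s2}

\subsection{$NIM_\cH$ Games}

The SG value $\G(x)$ is defined recursively as the least nonnegative integer that is not the SG value of an option of $x$.
By induction on the number of stones, $\cH$ is JM if and only if for all positions $x$ and integers $0\leq z\leq\U(x)$,
\begin{equation}\label{e-mex}
x\text{ has an option of value } z \quad\Longleftrightarrow\quad z<\U(x).
\end{equation}

The rules are invariant under translation: if $x,x'\geq\mu e$, then $x\to x'$ is a move exactly when $x-\mu e\to x'-\mu e$ is one.
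Subtracting $\mu e$ lowers $m$ by $\mu$ and does not change $y$.

\subsection{Height}

A \emph{packing} of $x$ is a list of hyperedges, with repetitions allowed, whose characteristic vectors sum to at most $x$.
The hyperedges used in a play form a packing, and every packing can be played.
So $h(x)$ is the size of a largest packing, and $h$ is monotone.
Call $H$ \emph{optimal} for $x$ if it occurs in a largest packing, that is, if $x\geq\chi(H)$ and $h(x-\chi(H))=h(x)-1$.
Condition (D2) says that if $m(x)>0$, then some optimal hyperedge contains a smallest pile.

\begin{lemma}\label{l-height}
The following hold for all positions.
\begin{itemize}
\item[\rm(a)] If $b\geq a-\chi(\{i\})$ for some $i\in V$, then $h(b)\geq h(a)-1$.
\item[\rm(b)] $h(x)\geq m(x)+y(x)-1$.
\item[\rm(c)] If $\cH$ is transversal-free and $x\to x'$ is a move, then $h(x)>h(x')\geq m(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
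(a) From a largest packing of $a$, delete one hyperedge containing $i$, if there is one.
(b) Add $m(x)$ copies of any hyperedge to a largest packing of $x-m(x)e$.
(c) Every move lowers the height, and a hyperedge disjoint from the one just played can still be played $m(x)$ times.
\end{proof}

\subsection{JM Formula}

The intervals
\[
Z(\eta)=\left\{\binom{\eta}{2},\dots,\binom{\eta}{2}+\eta-1\right\},\qquad \eta=1,2,\dots,
\]
partition $\ZZP$ in increasing order. The definition of $v$ can be read as follows:
\begin{equation}\label{e-v}
v(x)\text{ is the unique element of }Z(y(x))\text{ congruent to }m(x)-1\text{ modulo }y(x).
\end{equation}

\begin{lemma}\label{l-short}
A position $x$ is short $\iff v(x)<m(x)\iff\U(x)<m(x)$.
\end{lemma}

\begin{proof}
Write $m=m(x)$ and $y=y(x)$.
Among the integers congruent to $m-1$ modulo $y$, the least one that is at least $\binom y2$ is $v(x)$.
Hence $v(x)\leq m-1$ if and only if $m-1\geq\binom y2$.
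For long $x$ we have $\U(x)=h(x)\geq m$ by Lemma \ref{l-height}(b).
\end{proof}

\section{Necessary Conditions}
\label{s3}

The next lemma and its proof are from \cite[Section 3]{Matroid}. It is used only in Section \ref{s5}.
A hypergraph is \emph{connected} if for every partition of $V$ into two nonempty parts some hyperedge meets both parts.

\begin{lemma}\label{l-nec}
Every JM hypergraph is connected and satisfies {\rm(A1)}.
\end{lemma}

\begin{proof}
If $\cH$ is not connected, take inclusion-minimal hyperedges $H_1$ and $H_2$ on opposite sides of a partition that no hyperedge crosses.
The position $x=\chi(H_1)+3\chi(H_2)$ plays like ordinary $NIM$ with piles $1$ and $3$, so $\G(x)=2$.
But either $m(x)=0$, or $m(x)=1$ and $y(x)=3$. Thus $x$ is long and $\U(x)=4$, a contradiction.

Since $\G(e)=\U(e)=0$, no option of $e$ is terminal, so $\cH$ is transversal-free.
Now let $S\neq V$ and $\cH_S\neq\emptyset$.
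The position $\chi(S)$ and its options have an empty pile, so they are long.
As $h(\chi(S))>0$, some option $\chi(S)-\chi(T)$ has height $0$. Then $T$ is a transversal edge of $\cH_S$.
\end{proof}

\section{Sufficient Conditions}
\label{s4}

\subsection{A General Sufficient Condition}

\begin{theorem}\label{t-L}
Every transversal-free hypergraph with property {\rm(L)} is JM.
\end{theorem}

\begin{proof}
Fix $x$ and $0\leq z\leq\U(x)$, and write $m=m(x)$ and $y=y(x)$. We verify \eqref{e-mex}.

\smallskip
\emph{Case 1: $z\geq m$.}
By Lemma \ref{l-short}, $x$ is long, and so is every option of value $z$.
If $z=\U(x)=h(x)$, there is no such option, because moves lower the height.
If $z<h(x)$, then (L) gives an option $x'$ of height $z$ with $m(x')=0$ or $m(x')\leq m\leq\binom y2\leq\binom{y(x')}{2}$.
Either way $x'$ is long, so its value is $z$.

\smallskip
\emph{Case 2: $z<m$.}
Define $\eta$ by $z\in Z(\eta)$, and let $\mu$ be the largest integer with $\mu\leq m$ and $\mu\equiv z+1\pmod\eta$.
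Then $\mu>z$ and $0\leq m-\mu<\eta$.

We claim that an option $x'$ has value $z$ if and only if $m(x')=\mu$ and $y(x')=\eta$.
These equalities give $v(x')=z<m(x')$ by \eqref{e-v}, and hence $\U(x')=z$ by Lemma \ref{l-short}.
Conversely, let $\U(x')=z$.
Since $h(x')\geq m>z$, the position $x'$ is short, so $y(x')=\eta$ and $m(x')\equiv\mu\pmod\eta$.
Lemma \ref{l-height}(c), applied to the move $x-m(x')e\to x'-m(x')e$, gives $\eta-1\geq m-m(x')\geq0$.
Hence $m(x')=\mu$, as claimed.

Put $w=x-\mu e$.
By the claim, $x$ has an option of value $z$ exactly when $w$ has an option $w'$ with $m(w')=0$ and $h(w')=\eta-1$.

If $z=\U(x)$, then $x$ is short and $z=v(x)$, so $(\mu,\eta)=(m,y)$.
Thus $h(w)=\eta-1$, and no such $w'$ exists.

If $z<\U(x)$, then $z<v(x)$, since for long $x$ we have $z<m\leq v(x)$.
By \eqref{e-v}, this gives $\eta\leq y$ and $(\mu,\eta)\neq(m,y)$.
Using Lemma \ref{l-height}(b), we get
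\[
m(w)=m-\mu~\leq~\eta-1~<~(m-\mu)+y-1~\leq~h(w).
\]
So (L) provides an option $w'$ of $w$ with $h(w')=\eta-1$.
If $m(w')$ were positive, then (L) and Lemma \ref{l-height}(b) would give $h(w')\geq y(w')\geq y(w)=y\geq\eta$.
Hence $m(w')=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

By Theorem \ref{t-L}, only the following remains.

\begin{lemma}\label{l-walk}
Conditions {\rm(A1)}, {\rm(D1)}, and {\rm(D2)} imply {\rm(L)}.
\end{lemma}

\begin{proof}
Let $m(x)\leq z<h(x)$.
Using (D2), choose a smallest pile $j$ and an optimal hyperedge $H_0$ such that $j\in H_0$ if $m(x)>0$.
Put $S=\{i\neq j\mid x_i>0\}$.
By (A1) we can take a transversal edge $T$ of $\cH_S$; if $\cH_S$ is empty, take $T=H_0$.
By (D1) there is a chain $H_0,\dots,H_p=T$ inside $H_0\cup T$. All of its piles are nonempty in $x$.

We walk through options of $x$ in stages $k=0,\dots,p$.
Stage $k$ removes stones one at a time from the piles in $H_k$ until they are all empty.
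Stage $0$ starts at $x-\chi(H_0)$ and empties pile $j$ first.
To pass from stage $k-1$ to stage $k$, we restore the piles in $H_{k-1}\setminus H_k$ to their sizes in $x$ and, in the same step, take one stone from each pile in $H_k\setminus H_{k-1}$.
Every position of stage $k$ is then reachable from $x$ by an $H_k$-move.

Since $|H_k\setminus H_{k-1}|\leq1$, no step removes more than one stone.
So by Lemma \ref{l-height}(a) no step lowers the height by more than one.
The walk starts at height $h(x)-1\geq z$.
At its end the piles in $T$ are empty, so every playable hyperedge contains $j$, and the height is at most $x_j\leq z$.
Hence some position $x'$ of the walk has height exactly $z$.

Suppose that $m(x')>0$.
Throughout stage $k\geq1$ the piles in $H_{k-1}\cap H_k\neq\emptyset$ are empty, so $x'$ occurs in stage $0$, before pile $j$ is exhausted.
At that point pile $j$ has lost at least one stone and every other pile at most one.
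Therefore $m(x')=x'_j$ and $x'-m(x')e\geq x-m(x)e$, which gives $y(x')\geq y(x)$.
\end{proof}

\section{Classes of JM Hypergraphs}
\label{s5}

To check (D2) we use the following \emph{swap}, as in \cite{Matroid}.
Suppose that a largest packing of $x$ contains $H$ and does not use a nonempty pile $i$.
Then replacing $H$ by any hyperedge contained in $H\cup\{i\}$ gives another largest packing.

\subsection{Matroid Hypergraphs}

A \emph{matroid hypergraph} is the family of bases of a matroid; see \cite{Welsh}.
It is \emph{self-dual} if the complement of every base is a base.

\begin{theorem}[\cite{Matroid}]\label{t-matroid}
A matroid hypergraph of rank at least two is JM if and only if it is minimal transversal-free.
In particular, it is JM if it is self-dual.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{l-nec}. For sufficiency we check (D1) and (D2).
Repeated base exchange turns $H$ into $H'$ inside $H\cup H'$, one element at a time.
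Consecutive bases intersect because the rank is at least two, so (D1) holds.
For (D2), let $m(x)>0$, and suppose that a largest packing misses a smallest pile $j$.
Take a member $H$ of this packing, extend the independent set $\{j\}$ to a base inside $H\cup\{j\}$, and swap.

In the self-dual case every base is disjoint from its complement and has $n/2$ elements.
So any two bases inside a proper subset of $V$ intersect, and (A1) holds.
\end{proof}

The restriction on the rank, left unstated in \cite[Theorem 3]{Matroid}, is needed.
By Lemma \ref{l-nec} no matroid hypergraph of rank one is JM, although $\{\{1\},\{2\}\}$ is self-dual and satisfies (A1).

\subsection{JM Hypergraphs Arising from Graphs}

Let $G$ be a connected simple graph and let $k\geq1$.
Let the \emph{pieces} be either all connected subgraphs with $k$ edges or all subtrees with $k$ edges, and assume that a piece exists.
Let $[A]$ denote either the vertex set of a piece $A$ or, provided $k\geq2$, its edge set.
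These choices give four hypergraphs $\cH=\{[A]\mid A\text{ is a piece}\}$.

\begin{theorem}[\cite{Matroid}]\label{t-pieces}
Each of these four hypergraphs is JM if it is minimal transversal-free.
\end{theorem}

\begin{proof}
Let $K\subseteq K'$ be connected subgraphs such that $K'$ contains a piece and $K$ has at most $k$ edges.
If pieces are trees, assume also that $K$ is a tree.
Adding edges one at a time, we can \emph{grow} $K$ to a piece inside $K'$.
In particular, every edge of $G$ lies in a piece.

For (D2), let $m(x)>0$ and let $W$ be the union of the optimal hyperedges. We show that $W=V$.
Otherwise, as $G$ is connected, there are an optimal $[A]$ and an edge $f$ with an end in $A$ such that $f$ (for edge sets) or its other end (for vertex sets) lies outside $W$.
Grow $f$ to a piece $B$ inside $A+f$.
A swap shows that $[B]$ is optimal, although $[B]\not\subseteq W$.

For (D1), first let the pieces $A$ and $B$ share a vertex $u$.
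Build $B$ from $u$ through connected subgraphs $K_1\subset\dots\subset K_k=B$, adding one edge at a time.
Put $A_0=A$, and obtain $A_t$ by growing $K_t$ inside $A_{t-1}\cup K_t$.
Then $A_t$ has at most one edge and at most one vertex outside $A_{t-1}$, and the two share $u$ and at least $k-1$ edges.
As $A_k=B$, the sequence $[A_0],\dots,[A_k]$ is the required chain.

If $A$ and $B$ share no vertex, it suffices to pass through a piece $C$ that shares a vertex with each of them and has $[C]\subseteq[A]\cup[B]$.
If $[A]\cup[B]\neq V$, then (A1) supplies $C$.
Otherwise, as $G$ is connected, the hyperedges must be vertex sets and some edge joins $A$ to $B$. Any piece containing that edge will do.
\end{proof}

\subsection{JM Graphs}

The list of JM graphs was found in \cite{Matroid} by means of line graphs, a size bound, and an inspection of all graphs with at most six vertices.
We use instead the theorem of F\"oldes and Hammer \cite{FH}: the vertices of a graph can be partitioned into a clique and an independent set if and only if it has no induced $2K_2$, $C_4$, or $C_5$.
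Let $G_1$, $G_2$, and $G_3$ arise from a triangle $abc$ by adding pairwise nonadjacent vertices with the neighborhoods
\[
G_1:\ \{a\},\{b\},\{c\};\qquad G_2:\ \{a,b\},\{c\};\qquad G_3:\ \{a,b\},\{a,c\}.
\]

\begin{theorem}[\cite{Matroid}]\label{t-graphs}
The JM graphs are exactly the connected graphs satisfying {\rm(A1)}.
They are $C_4$, $C_5$, $K_4$, $G_1$, $G_2$, and $G_3$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{l-nec} and from Theorem \ref{t-pieces} for vertex sets with $k=1$.

The six listed graphs and $2K_2$ are transversal-free, and none of them is an induced subgraph of another.
So it suffices to find one of these seven, as an induced subgraph, in any transversal-free graph $G$ that has an edge.
Suppose that $G$ has no induced $2K_2$, $C_4$, $C_5$, or $K_4$.
Then its vertices split into a clique $K$ with $|K|\leq3$ and an independent set $I$.
If $|K|\leq2$, an edge containing $K$ is a transversal edge, so $K$ is a triangle.
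Every vertex of $K$ has a neighbor in $I$, since otherwise the opposite side of the triangle is a transversal edge.
No vertex of $I$ is adjacent to all of $K$.
Hence a minimal subset of $I$ whose neighborhoods cover $K$ induces, together with $K$, one of $G_1$, $G_2$, and $G_3$.
\end{proof}

\section{Further Examples and Concluding Remarks}
\label{s6}

Theorem \ref{t-L} does not mention chains, and it also applies where (D1) fails.
As an example we recover the symmetric JM hypergraphs of \cite{Symm}.

\begin{theorem}[\cite{Symm}]\label{t-symm}
Let $n\geq3$, and let $0<\lambda_1<\dots<\lambda_t$ be integers with $\lambda_1+\lambda_t=n$ and $\lambda_{s+1}-\lambda_s\leq\lambda_1$ for all $s<t$.
Then the subsets of $V$ with sizes in $\{\lambda_1,\dots,\lambda_t\}$ form a JM hypergraph.
\end{theorem}

\begin{proof}
The hypergraph is transversal-free because $\lambda_1+\lambda_t=n$.
For (L), we repeat the walk of Lemma \ref{l-walk} and choose the hyperedges as we go.
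Shrinking the members of a largest packing, and swapping if necessary, we find an optimal $H_0$ of size $\lambda_1$ with $j\in H_0$ if $m(x)>0$.
Suppose that stage $k$ ends at a position $b$ with $h(b)>z$.
Let $F$ be optimal for $b$. It is disjoint from $H_k$.

If $|H_k|=\lambda_s$ with $s<t$, form $H_{k+1}$ by adding $\lambda_{s+1}-\lambda_s$ elements of $F$ to $H_k$.
The next position is at least $b-\chi(F)$, so the height drops by at most one.

If $|H_k|=\lambda_t$, then $F=V\setminus H_k$, so $m(x)>0$ and $j\in H_0\subseteq H_k$.
Form $H_{k+1}$ by replacing $j$ with an element of $F$. This is a chain step because $\lambda_t\geq2$.
After stage $k+1$ only $V\setminus H_{k+1}$ can be played, and it contains $j$, so the height is at most $x_j\leq z$.

Thus the walk meets height $z$, and the last paragraph of the proof of Lemma \ref{l-walk} applies unchanged.
\end{proof}

The sizes $1,\dots,n-1$ give the original theorem of Jenkyns and Mayberry, which we have not used anywhere.
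The sizes $2$ and $4$ with $n=6$ give a JM hypergraph that violates (D1).

It is asked in \cite{Matroid,Compound} whether every JM hypergraph satisfies (D2).
We do not know the answer, nor whether every JM hypergraph satisfies (L).

\begin{thebibliography}{10}

\bibitem{Exact}
E. Boros, V. Gurvich, N. B. Ho, K. Makino, and P. Mursic,
On the Sprague-Grundy function of Exact $k$-Nim,
\emph{Discrete Appl. Math.} 239 (2018), 1--14; arXiv:1508.04484.

\bibitem{Matroid}
E. Boros, V. Gurvich, N. B. Ho, K. Makino, and P. Mursic,
Sprague-Grundy function of matroids and related hypergraphs,
\emph{Theoret. Comput. Sci.} 799 (2019), 40--58; arXiv:1804.03692. Numbering follows the arXiv version.

\bibitem{Symm}
E. Boros, V. Gurvich, N. B. Ho, K. Makino, and P. Mursic,
Sprague-Grundy function of symmetric hypergraphs,
\emph{J. Combin. Theory Ser. A} 165 (2019), 176--186; arXiv:1804.01859.

\bibitem{Compound}
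E. Boros, V. Gurvich, L. Kitrossky, and K. Makino,
On the Sprague-Grundy function of compound games, arXiv:1903.08138 (2019).

\bibitem{Bou}
C. L. Bouton, Nim, a game with a complete mathematical theory,
\emph{Ann. of Math.} (2) 3 (1901--02), 35--39.

\bibitem{FH}
S. F\"oldes and P. L. Hammer, Split graphs,
\emph{Congr. Numer.} 19 (1977), 311--315.

\bibitem{Gru}
P. M. Grundy, Mathematics and games, \emph{Eureka} 2 (1939), 6--8.

\bibitem{JM}
T. A. Jenkyns and J. P. Mayberry,
The skeleton of an impartial game and the Nim-function of Moore's Nim$_k$,
\emph{Internat. J. Game Theory} 9 (1980), 51--63.

\bibitem{Spr}
R. Sprague, \"Uber mathematische Kampfspiele,
\emph{T\^ohoku Math. J.} 41 (1935), 438--444.

\bibitem{Welsh}
D. J. A. Welsh, \emph{Matroid Theory}, Academic Press, London, 1976.

\end{thebibliography}

\end{document}
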